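# The virtually cyclic dimension of elementary amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Weiermann computed the minimal dimension of the classifying space for virtually cyclic subgroups when the group is virtually poly-$\mathbb Z$ or countable locally virtually cyclic. We compute it for every elementary amenable group, with no assumption on torsion, finiteness properties or cardinality. We do the same for proper actions. We also construct CAT(0) groups whose proper dimension is $2s+1$ and whose virtually cyclic dimension is at least $3s$.

## 1. Results

For a family $\mathcal F$ of subgroups of $G$, let $\operatorname{gd}_{\mathcal F}G$ be the least dimension of a model for $E_{\mathcal F}G$. Let $\operatorname{cd}_{\mathcal F}G\le \operatorname{gd}_{\mathcal F}G$ be the Bredon cohomological dimension. Families are restricted to subgroups without change of notation. The subscripts fin and vc denote the families of finite and of virtually cyclic subgroups. The Hirsch length of an elementary amenable group is written $h=h(G)$.

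### What was known

- Lück and Weiermann [LW, Theorem 5.13] proved that $\operatorname{gd}_{\rm vc}G$ is $h-1$, $h$ or $h+1$ for virtually poly-$\mathbb Z$ groups, and determined which value occurs. They also treated countable locally virtually cyclic groups [LW, Theorem 5.33].
- For elementary amenable groups, the best general result I know is due to Degrijse and Petrosyan [DP], following Fluch and Nucinkis [FlN]. It is the bound $\operatorname{gd}_{\rm vc}G\le h+n+2$ for $|G|=\aleph_n$, which some groups attain. They also proved $\operatorname{gd}_{\rm vc}G\le\operatorname{gd}_{\rm fin}G+1$ when $G$ is countable. Exact values were known in special cases; see also [Fl, De].
- Flores and Nucinkis [FN] proved $h\le\operatorname{cd}_{\rm fin}G\le h+1$ for countable elementary amenable $G$. The value is $h$ for groups of type $FP_\infty$ [KMN]. See [EGR] for recent related bounds.
- Lück and Weiermann asked for which groups $|\operatorname{gd}_{\rm vc}G-\operatorname{gd}_{\rm fin}G|\le1$. The construction of [DP, Theorem C] gives groups with $\operatorname{gd}_{\rm fin}=3s+1$ and $\operatorname{gd}_{\rm vc}\ge4s$.

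### What is new

For an elementary amenable group $G$, put
$$
\delta(G)=\begin{cases}h(G)&\text{if $G$ is of type }FP_\infty,\\ h(G)+n+1&\text{if $G$ is not of type $FP_\infty$ and }|G|=\aleph_n,\ n<\omega,\\ \infty&\text{if }|G|\ge\aleph_\omega.\end{cases}
$$
In this class, the groups of type $FP_\infty$ are the constructible ones. These are obtained from the trivial group by finitely many finite extensions and ascending HNN extensions [KMN].

A *direction* of $G$ is a commensurability class $c$ of infinite cyclic subgroups. The group $G$ permutes its directions by conjugation. The stabilizer $N_c$ of $c$ is the commensurator of any member of $c$.

**Theorem A.** *Let $G$ be elementary amenable and $\delta=\delta(G)$. Then $\operatorname{cd}_{\rm vc}G=\operatorname{gd}_{\rm vc}G$. This number is infinite if $\delta=\infty$. Otherwise it equals*

1. *$\delta-1$, if some direction $c_0$ has $N_{c_0}=G$ and all other directions have $\delta(N_c)\le\delta-2$;*
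2. *$\delta+1$, if at least two directions have $\delta(N_c)=\delta$;*
3. *$\delta$, in all other cases.*

**Theorem B.** *Every elementary amenable group satisfies $\operatorname{cd}_{\rm fin}G=\operatorname{gd}_{\rm fin}G=\delta(G)$.*

For virtually poly-$\mathbb Z$ groups $\delta=h$, and Theorem A is the theorem of Lück and Weiermann. In general, the two theorems show that the Lück–Weiermann inequalities hold for all elementary amenable groups. They also show that in this class $\operatorname{gd}_{\rm vc}$ is unchanged on passing to a subgroup of finite index.

Here are some values. In the table $k\ge2$, the group $F\neq1$ is finite, and $\mathbb Z^k$ acts on $\mathbb Q$ through multiplication by $k$ distinct primes.

| $G$ | commensurators | $\operatorname{gd}_{\rm fin}$ | $\operatorname{gd}_{\rm vc}$ |
|---|---|---|---|
| $\mathbb Q^k$ | all equal to $G$ | $k+1$ | $k+2$ |
| $F\wr\mathbb Z^k$ | all embed in $\mathbb Z^k$ | $k+1$ | $k+1$ |
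| $\mathbb Q\rtimes\mathbb Z^k$ | one is $G$, the others are $\mathbb Z^k$ | $k+2$ | $k+1$ |
| locally finite, of size $\aleph_n$ | none | $n+1$ | $n+1$ |
| locally virtually cyclic, of size $\aleph_n$, neither locally finite nor virtually cyclic | only $G$ | $n+2$ | $n+1$ |

The fourth row holds in ZFC; in [LW, Example 5.32] it appears as a consistency statement.

Our last result raises the asymptotic ratio $4/3$ in the examples of [DP] to $3/2$.

**Theorem C.** *For every $s\ge1$ there is a group $G_s$ acting freely and cocompactly on a CAT(0) cube complex, with $\operatorname{gd}_{\rm fin}G_s=2s+1$ and $\operatorname{gd}_{\rm vc}G_s\ge3s$.*

We do not decide whether $\operatorname{gd}_{\rm fin}G<\infty$ implies $\operatorname{gd}_{\rm vc}G<\infty$ for arbitrary groups. Nor do we prove the analogue of Theorem B for rational cohomological dimension, for which see [BK].

## 2. Quoted results

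In (F1)–(F4), $G$ is elementary amenable. Hirsch length is monotone under inclusion and additive in extensions.

**(F1)** [HL, W] Suppose $h(G)<\infty$, and let $T$ be the largest locally finite normal subgroup. Then $\bar G=G/T$ has normal subgroups $U\le\bar G_0$ such that $U$ is torsion-free nilpotent, $\bar G_0/U$ is free abelian of finite rank, and $\bar G/\bar G_0$ is finite. In particular $\bar G$ is countable.

**(F2)** [KM, Theorem A] We have $\operatorname{hd}_{\mathbb Q}G=h(G)$. If $G$ is torsion-free, then $\operatorname{hd}_{\mathbb Z}G=h(G)$.

**(F3)** [K] A torsion-free soluble group with $\operatorname{cd}_{\mathbb Z}G=h(G)<\infty$ is of type $FP_\infty$.

**(F4)** [KMN, Theorem 1.1] Suppose $G$ is of type $FP_\infty$. Then $G$ is virtually torsion-free. Moreover, there are $K\trianglelefteq G$, a virtually polycyclic $B\le K$ and $t\in G$ such that $G/K$ is finitely generated virtually abelian, $t^{-1}Bt\le B$, and $K=\bigcup_{k\ge0}t^kBt^{-k}$. (If $G$ is virtually polycyclic, take $K=B=G$.)

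**(F5)** [LW, Theorem 5.13, Lemma 5.15] A virtually polycyclic group has $\operatorname{gd}_{\rm fin}=h$. If it fixes a direction, it normalizes a member of that direction.

**(F6)** [LW, Proposition 5.1] For families $\mathcal F\subseteq\mathcal G$ in any group,
$$\operatorname{gd}_{\mathcal F}G\le\operatorname{gd}_{\mathcal G}G+\sup_{H\in\mathcal G}\operatorname{gd}_{\mathcal F}H.$$

**(F7)** [LW, Theorem 2.3] Let $\mathcal F_c$ be the family of subgroups of $N_c$ that are finite or contain a member of $c$ with finite index. For any group $G$, the double mapping cylinder of
$$\coprod_c G\times_{N_c}E_{\mathcal F_c}N_c\longleftarrow\coprod_c G\times_{N_c}E_{\rm fin}N_c\longrightarrow E_{\rm fin}G$$
is a model for $E_{\rm vc}G$. Here $c$ runs over representatives of the orbits of directions.

A finitely generated virtually abelian group of rank $r$ acts properly and cocompactly by isometries on $\mathbb R^r$. With an invariant triangulation, this is a model for $E_{\rm fin}$.

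**Lemma 2.1.** *Suppose $G=N_c$ and $\langle x\rangle\in c$.*

1. *If $C\in c$ is normal, then $E_{\rm fin}(G/C)$ is a model for $E_{\mathcal F_c}G$.*
2. *Such a $C$ exists if $G$ is finitely generated and $x$ has infinite order in a virtually abelian quotient of $G$.*

*Proof.* (1) The family $\mathcal F_c$ consists of the subgroups with finite image in $G/C$.

(2) Each generator $g$ satisfies $gx^ag^{-1}=x^b$ for some $a,b\ne0$. Translation lengths on $\mathbb R^r$ give $|a|=|b|$. Take $C=\langle x^m\rangle$, where $m$ is the product of these exponents $a$. ∎

## 3. Upper bounds

This section proves the following.

**Proposition 3.1.** *Let $G$ be elementary amenable with $\delta(G)<\infty$. Then $\operatorname{gd}_{\rm fin}G\le\delta(G)$. If $G=N_c$, then $\operatorname{gd}_{\mathcal F_c}G\le\delta(G)-1$.*

### Groups not of type $FP_\infty$

A $G$-CW-complex is *finite* if it has finitely many orbits of cells. Call a $G$-CW-complex *$k$-small* if every $G$-map into it from a finite complex factors, up to $G$-homotopy, through a finite complex of dimension at most $k$.

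Let $\ell_{\mathcal F}(G)$ be the least $k$ for which $E_{\mathcal F}G$ is $k$-small. By the universal property, $\ell_{\mathcal F}(G)\le k$ holds if and only if every finite complex with stabilizers in $\mathcal F$ maps to such a complex of dimension at most $k$.

**Lemma 3.2.** *Let $\mathcal F$ be a family of finitely generated subgroups of $G$.*

1. *Let $Z$ be a finite $a$-dimensional $G$-CW-complex with $Z^F$ contractible for all $F\in\mathcal F$. If $\ell_{\mathcal F}(G_\sigma)\le b$ for all cells $\sigma$, then $\ell_{\mathcal F}(G)\le a+b$.*
2. *Let $S\subseteq G$ be finite. Suppose $\ell_{\mathcal F}(H)\le k$ for every finitely generated subgroup $H\supseteq S$. Then $\ell_{\mathcal F}(G)\le k$. If $|G|\le\aleph_n$, then $\operatorname{gd}_{\mathcal F}G\le k+n+1$.*

*Proof.* (1) We first show that $P'=P\cup_{A\times S^{i-1}}(A\times D^i)$ is $k$-small if $P$ is $k$-small and $A$ is $(k-i)$-small.

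A map from a finite complex to $P'$ lands in $P\cup(A_0\times D^i)$ for some finite $A_0\subseteq A$. Factor $A_0\to A$ up to homotopy through a finite complex $B$ of dimension at most $k-i$. Using the mapping cylinder of $A_0\to B$ makes this factorization strict. Hence our map factors up to homotopy through $P\cup(B\times D^i)$.

There it lands in $P_0\cup(B\times D^i)$ for some finite $P_0\subseteq P$. Apply the same device to $P_0\to P$. The map now factors through $W\cup(B\times D^i)$ with $W$ finite of dimension at most $k$. Cellular approximation proves the assertion.

Now $Z\times E_{\mathcal F}G$ is a model for $E_{\mathcal F}G$. It is built by finitely many such attachments, with $i\le a$ and with the $b$-small complexes $A=G\times_{G_\sigma}E_{\mathcal F}G$.

(2) A finite $G$-complex with stabilizers in $\mathcal F$ is induced from a finite $H$-complex for some finitely generated $H\supseteq S$. Indeed, choose a cell in each orbit. Let $H$ contain their stabilizers, and elements carrying them to the finitely many cells met by their attaching maps. This gives $\ell_{\mathcal F}(G)\le k$.

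If $G$ is countable, so is $\mathcal F$, and some model is an increasing union of finite subcomplexes $K_i$. After passing to a subsequence, each inclusion is homotopic to a composite $K_i\to B_i\to K_{i+1}$ with $\dim B_i\le k$. The telescope of cellular approximations to the maps $B_i\to B_{i+1}$ is then a model of dimension at most $k+1$.

For $n\ge1$ we use induction, following [LW, Theorem 5.31]. Write $G=G_{\omega_n}$ as a continuous increasing union of subgroups $G_\alpha\supseteq S$, $\alpha<\omega_n$, of size at most $\aleph_{n-1}$. These have models $X_\alpha$ of dimension at most $k+n$.

We build nested models $Y_\alpha$ of dimension at most $k+n+1$. Put $Y_0=X_0$. Let $Y_{\alpha+1}$ be the double mapping cylinder of
$$G_{\alpha+1}\times_{G_\alpha}Y_\alpha\xleftarrow{\ \simeq\ }G_{\alpha+1}\times_{G_\alpha}X_\alpha\longrightarrow X_{\alpha+1}.$$
For a limit ordinal $\beta$, put $Y_\beta=\bigcup_{\alpha<\beta}G_\beta\times_{G_\alpha}Y_\alpha$. This is a model, because each compact subset lies in an earlier $Y_\alpha$ and each finitely generated subgroup lies in an earlier $G_\alpha$. ∎

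The first part of the next lemma is a geometric form of the bound in [FN].

**Lemma 3.3.** *Let $G$ be elementary amenable with $h<\infty$. Then $\ell_{\rm fin}(G)\le h$. If $G=N_c$, then $\ell_{\mathcal F_c}(G)\le h-1$.*

*Proof.* We use induction on $h$. By Lemma 3.2(2) we may assume that $G$ is finitely generated; for the second assertion take $S=\{x\}$ with $\langle x\rangle\in c$. Finite groups are immediate, so let $G$ be infinite.

By (F1), $G$ has a virtually abelian quotient $Q$ of rank $r\ge1$. Take $\bar G/U$ if this is infinite, and $\bar G/[U,U]$ otherwise. Thus $G$ acts on $\mathbb R^r$ with stabilizers of Hirsch length $h-r$. Lemma 3.2(1) and induction give the first assertion.

If $x$ has finite order in $Q$, every stabilizer contains a member of $c$. The same argument gives $\ell_{\mathcal F_c}(G)\le r+(h-r-1)$. If $x$ has infinite order in $Q$, use Lemma 2.1 and apply the first assertion to $G/C$. ∎

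Lemmas 3.2(2) and 3.3 prove Proposition 3.1 for groups not of type $FP_\infty$.

### Groups of type $FP_\infty$

Take $K$ and $t$ from (F4), and let $r$ be the rank of $Q=G/K$. Let $\mathcal B$ consist of the finitely generated subgroups of $G$ with finite image in $Q$. These are virtually polycyclic of Hirsch length at most $h-r$. In particular $\mathcal B$ is a family.

**Lemma 3.4.** $\operatorname{gd}_{\mathcal B}G\le r$.

*Proof.* Write $x^g=g^{-1}xg$. If $g$ normalizes a subgroup $L$, a *$g$-base of $L$* is a finitely generated $A\le L$ such that $A^g\le A$ and $L=\bigcup_{k\ge0}g^kAg^{-k}$. If one exists, every finite subset of $L$ lies in one. By (F4), $K$ has a $t$-base.

*Step 1. If $K$ has a $g$-base and an $f$-base, and $fg=gfw$ with $w\in K$, then $K$ has a $gf$-base.*

Choose a $g$-base $A$ containing $w$, and put $A_0=\langle A^{f^k}:k\ge0\rangle$. This group lies in an $f$-base, so it is finitely generated. Clearly $A_0^f\le A_0$. The identity $A^{f^{k+1}g}=(A^{f^kg})^{fw}$ shows inductively that $A_0^g\le A_0$. So $A_0$ is a $g$-base.

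Put $A_k=g^kA_0g^{-k}$. If $A_k^f\le A_k$, then
$$A_{k+1}^{fg}=A_k^{fw}\le A_k=A_{k+1}^g,$$
so $A_{k+1}^f\le A_{k+1}$. Hence $A_{k+1}^{gf}\le A_k$ for all $k\ge0$, and $A_0$ is a $gf$-base.

*Step 2. A central element.*

Replace $t$ by a power whose image lies in an abelian normal subgroup of finite index in $Q$. The conjugacy class of this image is finite, and its elements commute. Choose a conjugate of $t$ above each of them, and let $z$ be the product. Then $z$ is central modulo $K$, and $K$ has a $z$-base by Step 1.

Suppose $z^m\in K$ for some $m\ge1$. A $z$-base containing $z^m$ is then all of $K$. So $K$ is finitely generated, and $\mathbb R^r$ is a model for $E_{\mathcal B}G$.

Otherwise $G/K\langle z\rangle$ is virtually abelian of rank $r-1$. By (F6), it suffices to show $\operatorname{gd}_{\mathcal B}H\le1$ for each $H\le G$ containing $K\langle z\rangle$ with finite index.

*Step 3. A tree for $H$.*

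The virtually cyclic group $H/K$ has infinite centre, so it maps onto $\mathbb Z$ with finite kernel. Thus $H=L\rtimes\langle\tau\rangle$ with $[L:K]<\infty$, and we can arrange $z=\tau^mw$ with $m\ge1$ and $w\in L$.

Choose a finite set $S\ni w$ with $L=SK$. Choose a $z$-base $A$ of $K$ containing $s^{-1}s^z$ for all $s\in S$. Then $A'=\langle A,S\rangle$ is a $z$-base of $L$. It is also a $\tau^m$-base, since $w\in z^kA'z^{-k}$ for all $k\ge0$.

Therefore $A''=\langle (A')^{\tau^j}:0\le j<m\rangle$ is a $\tau$-base of $L$, and $H$ is an ascending HNN extension of $A''$. The stabilizers of its Bass–Serre tree lie in $\mathcal B$, and every finitely generated subgroup of $L$ fixes a vertex. So the tree is a model for $E_{\mathcal B}H$. ∎

Now (F5) and (F6) give $\operatorname{gd}_{\rm fin}G\le r+(h-r)=h$.

Suppose also that $G=N_c$ and $\langle x\rangle\in c$. If $x$ has infinite order in $Q$, Lemma 2.1 gives a normal $C\in c$. The group $G/C$ is of type $FP_\infty$ [Bi, Proposition 2.7], so $\operatorname{gd}_{\mathcal F_c}G\le\operatorname{gd}_{\rm fin}(G/C)\le h-1$.

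Otherwise we may take $x\in K$, and then $\mathcal F_c\subseteq\mathcal B$. For $P\in\mathcal B$ we have $\langle P,x\rangle\in\mathcal B$. By (F5) and Lemma 2.1(1), $\operatorname{gd}_{\mathcal F_c}\langle P,x\rangle\le h-r-1$. So (F6) again gives $\operatorname{gd}_{\mathcal F_c}G\le h-1$. This proves Proposition 3.1. ∎

## 4. A separation lemma and the proof of Theorem B

To bound $\operatorname{cd}$ from below, we treat free Bredon resolutions as cell complexes.

A *based $G$-complex* is a nonnegative chain complex $X$ of free abelian groups with a chosen homogeneous basis of *cells*, subject to three conditions:

- $G$ acts by chain maps and permutes the cells;
- $G_\sigma\le G_\tau$ whenever $\tau$ occurs in $\partial\sigma$;
- sending every $0$-cell to $1$ defines an augmentation.

Subcomplexes are always spanned by cells, and $X^H$ is spanned by the cells fixed by $H$. *Acyclic* means that the augmented complex is exact. Call $X$ *fin-acyclic* if $X^F$ is acyclic for every finite subgroup $F$.

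An *algebraic model* for $\mathcal F$ is a based complex with stabilizers in $\mathcal F$ and with $X^F$ acyclic for all $F\in\mathcal F$. This is the same as a free resolution of the constant Bredon module. For our two families, $\operatorname{cd}_{\mathcal F}G$ is the least dimension of an algebraic model. In positive dimensions this is the Eilenberg swindle, and in dimension zero $G\in\mathcal F$.

A directed union of acyclic subcomplexes is acyclic. By Mayer–Vietoris, so is the union of a nonempty collection of subcomplexes whose finite intersections are all acyclic.

Let $M$ be a Bredon module for the family of *finite* subgroups. Write $\mathcal H^*(X)$ for the hyper-Ext of the complex of Bredon modules $G/F\mapsto X^F$ with coefficients in $M$, and similarly for pairs. These groups have long exact sequences, turn disjoint unions into products, and satisfy Shapiro's lemma. We use two further properties.

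- If $X$ is fin-acyclic, the augmentation identifies $\mathcal H^*(X)$ with $H^*_{\rm fin}(G;M)$.
- If all cells outside $Y$ have finite stabilizers, then $X/Y$ is a complex of free Bredon modules. Hence $\mathcal H^k(X,Y)=0$ for $k>\dim X$.

**Lemma 4.1 (separation).** *Let $Y,Z$ be disjoint invariant subcomplexes of a based $H$-complex $X$, such that all cells outside $Y\sqcup Z$ have finite stabilizers. Suppose that $X$, $Y$ and some invariant subcomplex $Z_0\subseteq Z$ are fin-acyclic. Then $\dim X\ge\operatorname{cd}_{\rm fin}H+1$.*

*Proof.* Consider the exact sequence
$$\mathcal H^k(X)\to\mathcal H^k(Y)\oplus\mathcal H^k(Z)\to\mathcal H^{k+1}(X,Y\sqcup Z).$$
Restriction from $X$ to $Z$ is injective, because restriction to $Z_0$ is an isomorphism. So the image of the first map meets $\mathcal H^k(Y)\oplus0$ trivially. Hence $H^k_{\rm fin}(H;M)=\mathcal H^k(Y)$ embeds in the last term, which vanishes for $k\ge\dim X$. ∎

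Torsion lying outside a subgroup supplies such a $Z_0$.

**Lemma 4.2.** *Let $X$ be a fin-acyclic based $G$-complex. Let $T\trianglelefteq G$ be locally finite, and let $N\le G$ with $T\not\le N$. Then*
$$Z_0=\bigcup_{s\in T\setminus N}X^{\langle s\rangle}$$
*is a fin-acyclic $N$-complex. None of its cells has its $G$-stabilizer contained in $N$.*

*Proof.* The set $T\setminus N$ is nonempty and normalized by $N$. For finite $F\le N$, the complex $Z_0^F$ is the union of the $X^{\langle s,F\rangle}$. Their finite intersections have the form $X^{\langle s_1,\dots,s_k,F\rangle}$. These are acyclic because $TF$ is locally finite. The last assertion is clear. ∎

**Proof of Theorem B.** By Proposition 3.1, it remains to show that every algebraic model $X$ for the finite subgroups has $\dim X\ge\delta(G)$.

The complex $\mathbb Q\otimes X$ is a projective $\mathbb QG$-resolution of $\mathbb Q$. So $\dim X\ge h$ by (F2). We may therefore assume that $h<\infty$ and that $G$ is not of type $FP_\infty$. A group of size at least $\aleph_\omega$ has subgroups of every size $\aleph_n$, so we may also assume $|G|=\aleph_n$. Use the notation of (F1).

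*Case 1: $T$ is finite.* Then $n=0$, and the torsion-free soluble group $\bar G_0$ is not of type $FP_\infty$. The complex $X^T$ is a free $\mathbb Z\bar G_0$-resolution of $\mathbb Z$. By (F2) and (F3), $\dim X\ge h+1$.

*Case 2: $T$ is infinite and $n=0$.* Suppose $\dim X\le h$. By (F2), there is a right $\mathbb QG$-module $V$ with $H_h(G;V)\ne0$.

Let $X_j$ be the union of the $X^E$ over all finite $E\le T$ with $|E|\ge j$. It is $G$-invariant. It is acyclic because $T$ is infinite and locally finite. So the inclusion $V\otimes_GX_j\subseteq V\otimes_GX$ is a homology isomorphism, both complexes computing $H_*(G;V)$.

There are no boundaries in degree $h$. Hence every $h$-cycle of $V\otimes_GX$ lies in $V\otimes_GX_j$ for all $j$. But stabilizers are finite, so each orbit of cells lies in only finitely many $X_j$. Thus $H_h(G;V)=0$, a contradiction.

*Case 3: $n\ge1$.* Here $|T|=\aleph_n$. We use induction on $n$, starting from Case 2. We construct a subgroup $N$ of size $\aleph_{n-1}$ and an $N$-invariant subcomplex $Y$ such that:

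- $NT=G$, and $N\cap T$ is infinite;
- $Y$ is fin-acyclic as an $N$-complex;
- the $G$-stabilizer of each cell of $Y$ lies in $N$.

Start with a subgroup $N_0$ of size $\aleph_{n-1}$ satisfying the first condition, and with $Y_0=0$. Given $N_i$ and $Y_i$, choose a subcomplex $Y_{i+1}\supseteq N_iY_i$ with at most $\aleph_{n-1}$ cells. Choose it so that, for each finite $F\le N_i$, every cycle of the augmented complex $Y_i^F$ bounds in $Y_{i+1}^F$. Let $N_{i+1}$ be generated by $N_i$ and the stabilizers of the cells of $Y_{i+1}$. The unions $N$ and $Y$ have the required properties.

We have $T\not\le N$ by cardinality. Lemma 4.2 gives a complex $Z_0$ disjoint from $Y$. Lemma 4.1 with $Z=Z_0$, and the induction hypothesis for $N$, give
$$\dim X\ge\operatorname{cd}_{\rm fin}N+1\ge h+n+1.\qquad∎$$

In particular, $\delta$ is monotone under inclusion. By its definition, it is unchanged on passing to a subgroup of finite index.

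## 5. Proof of Theorem A

Let $X$ be an algebraic model for the virtually cyclic subgroups, and put $d=\dim X$. Virtually cyclic groups have $\operatorname{cd}_{\rm fin}\le1$. So, over the family of finite subgroups, $X$ is a resolution by Bredon modules of projective dimension at most one. Therefore
$$d\ge\delta-1.\tag{1}$$
This settles the case $\delta=\infty$.

Assume $\delta<\infty$, and define
$$
v=\begin{cases}\max\big(\{\delta-1\}\cup\{\delta(N_c)+1:c\ne c_0\}\big)&\text{if $G$ fixes a direction }c_0,\\ \max\big(\{\delta\}\cup\{\delta(N_c)+1:c\text{ a direction}\}\big)&\text{if $G$ fixes no direction.}\end{cases}
$$
This is the value asserted in Theorem A. To see it in the second case, note that each direction has a conjugate different from itself. We prove $\operatorname{gd}_{\rm vc}G\le v\le d$.

### The upper bound

Insert the models of Proposition 3.1 into (F7). If $G$ fixes no direction, the result has dimension at most $v$.

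If $G$ fixes $c_0$, take the map $E_{\rm fin}N_{c_0}\to E_{\rm fin}G$ to be the identity. The part of the construction belonging to $c_0$ is then the mapping cylinder of $E_{\rm fin}G\to E_{\mathcal F_{c_0}}G$. Collapsing it onto its target gives a model of dimension at most $v$.

### The lower bound

For a direction $c$, put $X_c=\bigcup_{C\in c}X^C$. An infinite virtually cyclic group has exactly one direction. So the subcomplex $X^\infty$ of cells with infinite stabilizer is the disjoint union of the $X_c$. Also, the stabilizers of cells of $X_c$ lie in $N_c$.

The $N_c$-complex $X_c$ is fin-acyclic. Indeed, let $F\le N_c$ be finite. Each member of $c$ contains one normalized by $F$, namely the intersection of its $F$-conjugates. So $X_c^F$ is a directed union of acyclic complexes $X^{CF}$.

The pair $(X,X^\infty)$ therefore gives an exact sequence
$$\mathcal H^k(X,X^\infty)\to H^k_{\rm fin}(G;M)\xrightarrow{\rm res}\prod_cH^k_{\rm fin}(N_c;M)\to\mathcal H^{k+1}(X,X^\infty),\tag{2}$$
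where $c$ runs over orbit representatives. The relative groups vanish above degree $d$.

For $c\ne c'$, apply Lemma 4.1 to $H=N_c\cap N_{c'}$. Take $Y=X_c$, $Z=\bigsqcup_{b\ne c}X_b$ and $Z_0=X_{c'}$. This gives
$$d\ge\delta(N_c\cap N_{c'})+1.\tag{3}$$

If $G$ fixes a direction $c_0$, then (1) and (3) give $d\ge v$. If $\delta(N_c)<\delta$ for every $c$, then (2) with $k=\delta$ and Theorem B give $d\ge\delta=v$. It remains to prove the following.

**Claim.** *If $N=N_c\ne G$ and $\delta(N)=\delta$, then $d\ge\delta+1$.*

We use the notation of (F1) and distinguish three cases.

*Case 1: $T\not\le N$.* Take $Z_0$ from Lemma 4.2. It is disjoint from $X_c$. Apply Lemma 4.1 to $N$, with $Y=X_c$ and $Z=Z_0\cup\bigcup_{b\ne c}X_b$.

*Case 2: $T\le N$ and $h(N)=h(G)$.* We show that $N$ has finite index. Then (3), applied to $c$ and a different conjugate of $c$, proves the claim.

Put $\bar N=N/T$. By additivity of Hirsch length, $\bar NU$ has finite index in $\bar G$, and $h(\bar N\cap U)=h(U)$. So it suffices to show $U\le\bar N$. Choose $\langle x\rangle\in c$ with $\bar x\in\bar G_0$, and let $u\in U$.

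The subgroup $\bar N\cap U$ is subnormal in the nilpotent group $U$. The factors of a subnormal series between them have Hirsch length zero, so they are torsion groups. Hence $u^m\in\bar N$ for some $m\ge1$, and $u^m\bar x^au^{-m}=\bar x^b$ for some $a,b\ne0$.

The group $\bar G_0/U$ and the upper central factors of $U$ are torsion-free abelian, and $U$ acts trivially on them. So $a=b$. Thus $\bar x^a$ commutes with $u^m$. Since roots in $U$ are unique, it commutes with $u$.

A lift $g\in G$ of $u$ therefore satisfies $gx^ag^{-1}=sx^a$ for some $s\in T$. Since $s\in N$, we have $sx^ks^{-1}=x^l$ for some $k,l\ne0$. Reducing modulo $T$ gives $k=l$. So $x^k$ is central in $\langle s,x\rangle$.

The quotient $\langle s,x\rangle/\langle x^k\rangle$ is finitely generated and locally finite, hence finite. Thus $\langle s,x\rangle$ is virtually cyclic. It contains $gx^ag^{-1}$, so $g\in N$, as required.

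*Case 3: $h(N)<h(G)=h$.* Since $\delta(N)=\delta(G)$, the definition of $\delta$ forces $G$ to be of type $FP_\infty$, with $\delta=h$ and $h(N)=h-1$. Replace $G$ by a torsion-free subgroup of finite index, and $N$ by its intersection with that subgroup. Then $\operatorname{cd}_{\mathbb Z}N=h$ and $\operatorname{hd}_{\mathbb Z}N=h-1$.

Suppose $d\le h$. By (2), restriction $H^h(G;M)\to H^h(N;M)$ is onto for every $\mathbb ZG$-module $M$. Take a free $\mathbb ZN$-resolution
$$0\to P_h\xrightarrow{\partial}P_{h-1}\to\dots\to P_0\to\mathbb Z\to0.$$
Write $P_h=\bigoplus_I\mathbb ZN$ and put $M=\bigoplus_I\mathbb ZG$.

The class of the inclusion $P_h\to M$ is restricted from $G$. Since $H^h(G;-)$ commutes with direct sums, this class comes from a finite subsum of $M$. Composing with the coordinatewise $N$-linear retraction $M\to P_h$ gives
$$\mathrm{id}_{P_h}=\alpha+\beta\partial,$$
where the image of $\alpha$ lies in a finitely generated submodule $P'\le P_h$.

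The cokernel of $\partial$ is flat, because $\operatorname{hd}_{\mathbb Z}N=h-1$. By Villamayor's criterion [La, Theorem 4.23], there is $\gamma\colon P_{h-1}\to P_h$ such that $\gamma\partial$ is the identity on $P'$. Then $(\mathrm{id}-\gamma\partial)(\mathrm{id}-\beta\partial)=0$. Hence $\gamma+\beta-\gamma\partial\beta$ is a left inverse of $\partial$. This gives $\operatorname{cd}_{\mathbb Z}N\le h-1$, a contradiction.

This proves the claim and Theorem A. ∎

## 6. Proof of Theorem C

We use Leary and Petrosyan's method of letting a finite group act on the nerve of a right-angled Coxeter group [LP]. We then pass from a finite cyclic to an infinite cyclic extension, as in [DP]. The additional ingredient is a two-dimensional nerve with cyclic symmetry.

**The nerve.** Let $p\ne q$ be primes. Form $L$ from $S^1\times[0,1]$ by dividing one boundary circle by the rotation of order $p$, and the other by the rotation of order $q$. Mayer–Vietoris gives $H^1(L;\mathbb Z)=\mathbb Z$ and $H^2(L;\mathbb Z)=0$.

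The group $K=\mathbb Z/pq$ acts on $L$ by rotation. Its singular set, meaning the set of points with nontrivial stabilizer, is the union $S$ of the two end circles. Take the barycentric subdivision of an invariant triangulation of $(L,S)$. Then $L$ is a flag complex whose vertices have a $K$-invariant proper colouring by three colours.

**The Coxeter group.** Let $W$ be the right-angled Coxeter group with nerve $L$. Its Davis complex $\Sigma$ is a three-dimensional CAT(0) cube complex, on which $W\rtimes K$ acts properly and cocompactly. The colouring defines a map $W\to(\mathbb Z/2)^3$ that is injective on finite subgroups. Its kernel $H$ is torsion-free and $K$-invariant.

By Davis's formula [Da, Corollary 8.5.5], $\operatorname{cd}H$ is the largest $k$ such that $\tilde H^{k-1}(L\setminus\sigma;\mathbb Z)\ne0$ for some closed simplex $\sigma$, possibly empty. Each $L\setminus\sigma$ deformation retracts to a subcomplex. Every subcomplex has $H^2=0$, since $L$ is two-dimensional and $H^2(L;\mathbb Z)=0$. So $\operatorname{cd}H\le2$.

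The flag complex $L$ is not simply connected, so it contains an induced cycle of length at least four. Hence $H$ contains the fundamental group of a closed aspherical surface.

**A three-dimensional class.** The space $Y=\Sigma/H$ consists of eight copies of the cone $CL$, indexed by $\varepsilon\in(\mathbb Z/2)^3$. They are glued along mirrors that cover $L$, and $K$ acts on each copy through its action on $L$.

Let $a$ be the fundamental relative $2$-cycle of $(L,S)$, subdivided so that each simplex lies in a mirror. Put
$$z=\sum_\varepsilon(-1)^{|\varepsilon|}\,\varepsilon\cdot\operatorname{Cone}(a).$$
The boundary terms in the mirrors cancel. The remaining boundary terms lie in the cones on $S$, which are singular. So $z$ is a nonzero top-dimensional cycle of $(Y,Y^{\rm sing})$.

**Products.** Perform this construction $s$ times, using $2s$ distinct primes. From now on let $H,K,\Sigma,Y$ denote the products of the resulting objects. Then $K$ is cyclic, and $\Sigma$ is a model for $E_{\rm fin}Q$, where $Q=H\rtimes K$. The product of the cycles $z$ shows that
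$$H_{3s}(\Sigma/H,\Sigma^{\rm sing}/H;\mathbb Z)=H_{3s}(Y,Y^{\rm sing};\mathbb Z)\ne0,$$
where $\Sigma^{\rm sing}$ is the singular set for $Q$. This group depends only on the $Q$-homotopy type of $\Sigma$. Hence $\operatorname{gd}_{\rm fin}Q\ge3s$.

Let $G_s=H\rtimes\langle t\rangle$, where $t$ has infinite order and acts as a generator of $K$. This group acts freely and cocompactly on $\Sigma\times\mathbb R$, with $t$ translating the second factor. The subgroup $C=\langle t^{|K|}\rangle$ is central, and $G_s/C=Q$.

We have $\operatorname{cd}G_s\le2s+1$. Equality holds because $G_s$ contains the product of $C$ with $s$ surface groups. Since $2s+1\ge3$, the Eilenberg–Ganea theorem gives $\operatorname{gd}_{\rm fin}G_s=2s+1$.

Finally, the $C$-fixed set of any model for $E_{\rm vc}G_s$ is a model for $E_{\rm fin}Q$. Hence $\operatorname{gd}_{\rm vc}G_s\ge3s$. ∎
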